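# Fixed points detect homotopy classes: Gersten injectivity and connectivity in equivariant motivic homotopy theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a finite group whose order is invertible in a perfect field. We prove that a section of a homotopy sheaf of a motivic $G$-spectrum vanishes if it vanishes at the generic points of all fixed loci. This was known for $G=C_2$. For $S^1$-spectra in characteristic zero, we prove that this statement and Morel's connectivity theorem hold if and only if every subgroup of $G$ is normal. We also show that Herrmann's fixed-point criterion for unstable equivalences fails for every $G\ne1$, and that it holds when the target is connected.

## 1. Introduction

Throughout, $G$ is a finite group and $k$ is a perfect field in which $|G|$ is invertible. Let $\mathrm{Sm}^G_k$ be the category of smooth quasi-projective $G$-schemes. Unless stated otherwise, it carries Voevodsky's equivariant Nisnevich topology.

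We write $\mathrm{SH}^G_{S^1}(k)$ for the ∞-category of $\mathbb A^1$-invariant sheaves of spectra on this site, and $\mathrm{SH}^G(k)$ for genuine motivic $G$-spectra [Hoy]. They are related by an adjunction $\sigma^\infty\dashv\omega^\infty$. Homotopy sheaves are denoted $\underline\pi_i$.

A **$G$-field** is an orbit of generic points of a smooth $G$-scheme. For $X\in\mathrm{Sm}^G_k$ put
$$\eta X=\text{the scheme of generic points of }\coprod_{H\le G}X^H,$$
where $g\in G$ carries $X^H$ to $X^{gHg^{-1}}$. This is a finite disjoint union of $G$-fields.

### Previous results

Herrmann [Her, Proposition 3.9] states that, in his fixed-point Nisnevich topology, a map $f$ is a motivic equivalence if and only if all the maps $f^H$ are. He also gives stable versions.

In the now standard equivariant Nisnevich topology, ordinary fixed points do not suffice [HKØ]. Building on Gepner and Heller [GH], Bachmann showed that equivalences in $\mathrm{SH}^G(k)$ are detected by fixed-point functors indexed by smooth $G$-schemes with locally constant stabilizers. He also constructed a homotopy $t$-structure on $\mathrm{SH}^G(k)$ [Bac1, §1.2].

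Detecting individual classes is a finer problem. The generic point of $X$ alone does not detect them [HRØ, Remark 6.3]. The best results I know are these.

* For $G=C_2$ and infinite fields of characteristic $\ne2$, Bachmann proved that $\eta X$ detects sections of homotopy sheaves. He deduced the stable connectivity theorem and raised the problem of treating other groups [Bac3, Lemma 3.1 and Proposition 3.2]. His proof uses an equivariant Gabber presentation lemma.
* Belfiori [Bel] proved that presentation lemma for cyclic $p$-groups, over infinite perfect fields with enough roots of unity. He also showed that it is false for every other abelian group.

### New results

**Theorem A.** *For every finite group $G$, every $E\in\mathrm{SH}^G(k)$ and every $X\in\mathrm{Sm}^G_k$, the map*
$$(\underline\pi_0E)(X)\longrightarrow\pi_0E(\eta X)$$
*is injective.*

Since $E$ is arbitrary, this applies in every degree and with every twist by a representation sphere. No roots of unity are required.

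Write $\underline\pi_i(E)_*$ for the family of sheaves $\underline\pi_i(\mathbb G_m^{\wedge n}\wedge E)$, $n\in\mathbb Z$.

**Corollary A′.** *An object $E\in\mathrm{SH}^G(k)$ is connective for the homotopy $t$-structure if and only if $\underline\pi_i(E)_*=0$ for $i<0$, and this can be tested on $G$-fields. For each fixed $i$, a morphism is a monomorphism, epimorphism or isomorphism on $\underline\pi_i(-)_*$ if and only if it is so on $G$-fields.*

For $S^1$-spectra the answer depends on the group.

**Theorem B.** *Let $\operatorname{char}k=0$. The following are equivalent.*

* **(a)** *Every subgroup of $G$ is normal.*
* **(b)** *The conclusion of Theorem A holds for all $E\in\mathrm{SH}^G_{S^1}(k)$.*
* **(c)** *If $E\in\mathrm{SH}^G_{S^1}(k)$ takes connective values on $G$-fields, then $\underline\pi_iE=0$ for $i<0$.*
* **(d)** *Morel's connectivity theorem holds: motivic localization preserves connective sheaves of spectra on $\mathrm{Sm}^G_k$.*

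Thus the connectivity theorem holds for all abelian groups and for $Q_8$, and it fails for $S_3$. Characteristic zero is used only to deduce the other conditions from (a). I do not prove that implication in positive characteristic.

Finally, Herrmann's unstable statement needs a hypothesis. For a sheaf of spaces $\mathcal X$ and a smooth scheme $Y$ with trivial action, put $\mathcal X^H(Y)=\mathcal X(G/H\times Y)$.

**Theorem C.** *Consider maps $f:\mathcal X\to\mathcal Y$ of $\mathbb A^1$-invariant sheaves of spaces, in either of the two topologies.*

1. *Suppose $\mathcal Y$ is connected. In the equivariant Nisnevich topology, $f$ is an equivalence if and only if it is one on $G$-fields. In Herrmann's topology, $f$ is an equivalence if and only if every $f^H$ is one.*
2. *For every $G\neq1$, both statements fail without the connectedness hypothesis. In particular, [Her, Proposition 3.9] is false as stated.*

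In place of a presentation lemma we prove an equivariant Noether normalization, which gives a finite map onto a prescribed representation (§4). Theorem A follows by pushing classes forward along this map. Using finite pushforward for such a purpose goes back to Quillen's proof of Gersten's conjecture. The positive part of Theorem B is reduced to Theorem A by delooping theorems of Levine, Bachmann and Yakerson.

## 2. Conventions and local structure

We use the following standard facts; see [HKØ], [Hoy] and [Bac3, §3].

Presheaves are extended to essentially smooth schemes by filtered colimits. The same colimits compute pullback of motivic spectra to an essentially smooth base, because excision, homotopy invariance and the $\Omega$-spectrum condition are preserved by filtered colimits. In particular, such pullbacks commute with $\omega^\infty$.

For $x\in X$, let $D$ be its set-theoretic stabilizer, let $K=k(x)$, and let $I=\ker(D\to\operatorname{Aut}K)$ be its *inertia group*. The *$G$-henselization* at $x$ is
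$$U=G\times_D\operatorname{Spec}\mathcal O^h_{X,x}.$$
Evaluation on these schemes gives the stalks of a sheaf, and stalks detect equivalences. Cohomological dimension is bounded by Krull dimension [BKRS, Proposition A.4.4]. For a $D$-scheme $Y$, we abbreviate $\mathcal F(G\times_DY)$ to $\mathcal F(Y)$.

Taking $H$-fixed points preserves smoothness, étale maps and Nisnevich squares.

We also use two nonequivariant facts, valid over any field (for finite fields see [HK]).

* **(N1)** For a motivic $S^1$-spectrum, the homotopy groups on a henselian local scheme of a smooth variety inject into those at its generic point [CTHK, Corollary 6.2.4].
* **(N2)** A motivic space that is contractible on the function fields of all smooth varieties is contractible. Apply [Mor1, Lemma 6.1.3] to the space and its loop spaces.

**Lemma 2.1.** *Let $V=(\mathfrak m_x/\mathfrak m_x^2)^\vee$, viewed as an affine space over $K$ with semilinear $D$-action. Then $\operatorname{Spec}\mathcal O^h_{X,x}$ is $D$-equivariantly isomorphic to the henselization $V^h$ of $V$ at $0$. It is a cofiltered limit of $D$-schemes $X'$ with the following properties:*

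* *$X'$ is smooth and affine over $K$, and is a localization of an étale $X$-scheme;*
* *$x$ lifts to a $D$-stable $K$-point of $X'$;*
* *there is an equivariant étale $K$-morphism $\varphi_0:X'\to V$ with $\varphi_0(x)=0$;*
* *for each $H\le I$, the scheme $X'^H$ is connected of dimension $\dim V^H$.*

*Proof.* Choose a separating transcendence basis $t$ of $K^D/k$. By averaging, lift it to invariant elements of $\mathcal O^h_{X,x}$. Since $K/k(t)$ is finite separable, Hensel's lemma extends this uniquely to a coefficient field $K\to\mathcal O^h_{X,x}$. Uniqueness makes this map equivariant. Averaging also gives an equivariant $K$-linear section of $\mathfrak m\to\mathfrak m/\mathfrak m^2$.

Let $A\subset K$ be a finitely generated $D$-stable $k$-algebra with fraction field $K$. Every sufficiently small affine equivariant étale neighbourhood $X_1$ of $x$ maps to $\operatorname{Spec}A$, and the section defines $\varphi_0$ on $X'=X_1\otimes_AK$. This map is an isomorphism on completed local rings at $x$, so it is étale there. Shrinking $X'$ gives the remaining properties. ∎

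Write $V=V^I\oplus V'$ equivariantly, and put $F=K^D$ and $Z=(V^I)^h$. By Galois descent,
$$Z\cong(\mathbb A^d_F)^h_0\otimes_FK. \tag{2.1}$$
The map $V^h\to Z\times_KV'$ is a limit of étale neighbourhoods of the zero section. Hence every $\mathbb A^1$-invariant sheaf $\mathcal F$ has a cartesian square
$$
\begin{array}{ccc}
\mathcal F(Z)\simeq\mathcal F(Z\times_KV')&\longrightarrow&\mathcal F(V^h)\\
\downarrow&&\downarrow\\
\mathcal F(Z\times_K(V'\smallsetminus0))&\longrightarrow&\mathcal F(V^h\smallsetminus Z).
\end{array}\tag{2.2}
$$
The two schemes in the bottom row are limits of smooth $D$-schemes whose inertia groups are proper subgroups of $I$.

## 3. Detecting equivalences

The following is an unstable form of the induction on isotropy used in [GH] and [Bac1].

**Proposition 3.1.** *An $\mathbb A^1$-invariant sheaf of spaces that is contractible on $G$-fields is contractible. Consequently, $G$-fields detect equivalences in $\mathrm{SH}^G_{S^1}(k)$.*

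*Proof.* We show that each stalk $\mathcal F(V^h)$ is contractible, by induction on $|I|$. The induction hypothesis makes both lower terms of (2.2) contractible. So $\mathcal F(V^h)\simeq\mathcal F(Z)$.

By (2.1), $\mathcal F(Z)$ is a stalk of the motivic space $Y\mapsto\mathcal F(Y\otimes_FK)$ over $F$. This space is contractible on function fields, hence contractible by (N2).

For the last assertion, apply this to $\Omega^\infty\Sigma^n$ of the fibre of a map, for all $n$. ∎

Recall that an equivariant map is a cover in Herrmann's topology if it induces a Nisnevich cover on $H$-fixed points for every $H\le G$. This topology is subcanonical and refines the equivariant Nisnevich topology [Her, §2].

*Proof of Theorem C(1).* In either topology, every cover of $\operatorname{Spec}k$ has an equivariant section. So $\mathcal Y$ has a global point $*\to\mathcal Y$, and this is an effective epimorphism. It therefore suffices to show that the fibre $\mathcal F$ of $f$ over this point is contractible. In the equivariant Nisnevich topology, this is Proposition 3.1.

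In Herrmann's topology, we know that $\mathcal F(G/H\times T)\simeq *$ for all $H$ and all smooth $T$ with trivial action. Let $Y$ be a smooth $G$-scheme whose inertia groups are all conjugate to $I$. Give $Y^I$ the trivial action. Then
$$G/I\times Y^I\to Y,\qquad (gI,y)\mapsto gy,$$
is a torsor under $W=N_G(I)/I$, and on every fixed locus it has a nonequivariant section. So it is a cover. Its Čech nerve has terms $G/I\times Y^I\times W^n$, and therefore $\mathcal F(Y)\simeq*$.

Every $G$-field is a limit of such schemes $Y$, so Proposition 3.1 applies again. ∎

*Proof of Theorem C(2).* Let $A=\prod_{g\in G}\mathbb G_m$ with the permutation action. It represents an $\mathbb A^1$-invariant sheaf of sets. Let $A'(X)\subset A(X)$ consist of the equivariant maps that send every connected component of $X$ meeting $X^G$ into $A^G$. This is a subpresheaf.

It is a sheaf in both topologies. Indeed, suppose a map $X\to A$ lies in $A'$ on a cover, and let $X_0$ be a component of $X$ meeting $X^G$. Some component of the cover has a $G$-fixed point over $X_0$. Its image is a dense open subset of $X_0$ that maps into the closed subscheme $A^G$. Hence all of $X_0$ maps into $A^G$.

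A subpresheaf of an $\mathbb A^1$-invariant presheaf of sets is $\mathbb A^1$-invariant. So $A'\to A$ is a map between motivically local objects.

We have $A'(X)=A(X)$ whenever $X^G=\emptyset$ or $X^G=X$. Thus $A'\to A$ is an isomorphism on every $G/H\times Y$ and on every $G$-field. But $\mathrm{id}_A\notin A'(A)$ if $G\neq1$. ∎

The gap in [Her] is in Lemma 3.3. A family that is surjective on the stalks of all fixed loci need not be refined by an étale family with that property.

## 4. Equivariant Noether normalization

In this section, a finite group $D$ acts on a field $K$ with kernel $I$. We assume that $|D|\in K^\times$ and that $F=K^D$ is infinite. Let $V$ be a finite-dimensional semilinear representation. Let $X$ be an affine $K$-scheme of finite type with a compatible $D$-action and a $D$-stable point $x\in X(K)$.

**Proposition 4.1.** *Assume that $\dim X^H\le\dim V^H$ for all $H\le I$. Let $B\subset X^I$ be closed, with $B\subset\{x\}$ or $\dim B<\dim V^I$. Let $\varphi_0:X\to V$ be an equivariant $K$-morphism with $\varphi_0(x)=0$. Then there is a finite equivariant $K$-morphism $\varphi:X\to V$ such that*
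$$\varphi\equiv\varphi_0\pmod{\mathfrak m_x^2}\qquad\text{and}\qquad\varphi^{-1}(0)\cap B\subset\{x\}.$$

The usual proof by projection does not apply directly, because fixed loci at infinity can be too large. We use estimates along valuations instead.

*Proof.* **Step 1: a family of maps.** Choose generators $y_1,\dots,y_r$ of the $F$-algebra $\mathcal O(X)^D$ that vanish at $x$. Then $\mathcal O(X)$ is finite over $K[y]$, and $x$ is the only common zero of the $y_j$.

Choose generators $p_1,\dots,p_m$ of the $\mathcal O(X)^D$-module $(\mathcal O(X)\otimes_KV)^D$ of equivariant maps. Fix a basis of $V$, and regard the $p_i$ as the columns of a matrix $p$. By Galois descent they also generate $(\mathcal O(X)\otimes_KV)^I$ over $\mathcal O(X)^I$.

Let $u$ be a geometric point of $X$ with stabilizer $H$ in $I$. Taking $I$-invariants is exact and commutes with field extension. Restricting to the orbit of $u$ therefore shows that the vectors $p_i(u)$ span $V^H$ over the field of $u$. The dimension hypothesis now gives:
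$$\text{at the generic point of any irreducible closed }Y\subset X,\quad\operatorname{rank}p\ge\dim Y.\tag{4.1}$$

For a vector $w$, write $w^{(N)}=(w_j^N)_j$. For an $m\times r$ matrix $a$ and an integer $N\ge2$, put
$$\varphi_{a,N}=\varphi_0+p\,a\,y^{(N)}.$$
This is congruent to $\varphi_0$ modulo $\mathfrak m_x^2$, and it is equivariant if $a$ has entries in $F$.

In Steps 2 and 3, the entries of $a$ are indeterminates over $K$. We claim that $\varphi_{a,N}$ is finite over $K(a)$ for some $N$.

**Step 2: a limiting subvariety.** Suppose the claim is false. Then no $\varphi_{a,N}$ is proper. For each $N\geq 2$, the valuative criterion gives a valued field $\Omega_N\supset K(a)$, with valuation trivial on $K(a)$, and a point $u_N\in X(\Omega_N)$ such that
$$\|\varphi_{a,N}(u_N)\|\le1,\qquad t_N:=\max_j|y_j(u_N)|>1.$$
Here valuations are written multiplicatively, and $\|\cdot\|$ is the maximum over coordinates.

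Each $f\in\mathcal O(X)$ is integral over $K[y]$. So there is an integer $c$, independent of $N$, with
$$|f(u_N)|\le t_N^c.\tag{4.2}$$

Fix a nonprincipal ultrafilter on the integers $N\ge2$, and let "almost all" refer to it. Put
$$\mathfrak p=\{f\in\mathcal O(X):\ \text{for each integer }c,\ \ |f(u_N)|\le t_N^{-c}\text{ for almost all }N\}.$$
By (4.2), this is a proper ideal. It is prime: if $f,g\notin\mathfrak p$, then $|f(u_N)|$ and $|g(u_N)|$ are bounded below by fixed powers of $t_N$ for almost all $N$, and so is their product.

Let $Y\subset X$ be the subvariety defined by $\mathfrak p$, and let $d=\dim Y$. By (4.1), some $d$ rows of $p$ form a matrix $q$ of rank $d$ at the generic point of $Y$. Let $\Delta$ be the tuple of its $d\times d$ minors, with $\Delta=1$ if $d=0$. Some minor is not in $\mathfrak p$. So for some $c_0$,
$$\|\Delta(u_N)\|\ge t_N^{-c_0}\quad\text{for almost all }N.\tag{4.3}$$

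**Step 3: a dimension count at infinity.** Let $\mathrm{Gr}$ be the Grassmannian of codimension $d$ subspaces of $K^m$. Let $\widetilde Y\subset\mathbb P^r\times\mathrm{Gr}$ be the closure of the image of the rational map
$$Y\dashrightarrow\mathbb P^r\times\mathrm{Gr},\qquad u\mapsto([1:y(u)],\ker q(u)).$$
Let $\partial\subset\widetilde Y$ be the part lying over the hyperplane at infinity. Then $\dim\partial\le d-1$, and $\partial$ is empty if $d=0$.

For almost all $N$, the matrix $q(u_N)$ has rank $d$. Reduce the point $([1:y(u_N)],\ker q(u_N))$ to the residue field of $\Omega_N$. Since $t_N>1$, the result has the form $([0:z_N],W_N)$.

This point lies in $\partial$ for almost all $N$. To see this, let $Q$ be one of finitely many bihomogeneous equations of $\widetilde Y$, of bidegree $(b,b')$. Then $Q(1,y;\Delta)\in\mathfrak p$. By (4.3),
$$|Q(1,y;\Delta)(u_N)|<t_N^b\,\|\Delta(u_N)\|^{b'}$$
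for almost all $N$. This says that $Q$ vanishes at the reduced point.

Let $w_N$ be $y(u_N)$ divided by one of its largest coordinates. We may take $z_N$ to be the reduction of $w_N$. The bound on $\varphi_{a,N}(u_N)$, together with (4.2) for the coordinates of $\varphi_0$, gives
$$\|q(u_N)\,a\,w_N^{(N)}\|\le t_N^{c_1-N}$$
with $c_1$ independent of $N$. Apply Cramer's rule using a largest minor. By (4.2) and (4.3), for almost all $N$ there is a vector $\varepsilon_N$ with
$$q(u_N)\,\varepsilon_N=q(u_N)\,a\,w_N^{(N)},\qquad\|\varepsilon_N\|\le t_N^{c_2-N},$$
where $c_2$ is independent of $N$.

Almost all $N$ exceed $c_2$. For such $N$, the vector $a\,w_N^{(N)}-\varepsilon_N$ is integral, lies in $\ker q(u_N)$, and reduces to $a\,z_N^{(N)}$. Hence $a\,z_N^{(N)}\in W_N$.

Fix one $N$ with all these properties, and consider the $K$-variety
$$\{(a',[0:z],W)\in\mathbb A^{mr}\times\partial:\ a'z^{(N)}\in W\}.$$
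Its fibres over $\partial$ have dimension $mr-d$, so its dimension is less than $mr$. But we have found a point of it lying over the generic point $a$ of $\mathbb A^{mr}$. This contradiction proves the claim.

**Step 4: specialization.** Fix $N$ as in the claim. Finiteness spreads out, so $\varphi_{a,N}$ is finite for all $a$ in a dense open subset of $\mathbb A^{mr}_K$.

At a geometric point $u$ of $B\smallsetminus\{x\}$ we have $y(u)\ne0$. So the linear map $a\mapsto p(u)\,a\,y(u)^{(N)}$ has rank $\dim V^I$. The pairs $(a,u)$ with $u\in B\smallsetminus\{x\}$ and $\varphi_{a,N}(u)=0$ therefore form a variety of dimension less than $mr$. Hence the condition on $B$ also holds on a dense open subset of $\mathbb A^{mr}_K$.

Since $F$ is infinite, some $a\in F^{mr}$ lies in both open subsets. ∎

## 5. Proof of Theorem A

Assume first that $k$ is infinite. Let $s\in(\underline\pi_0E)(X)$ vanish on $\eta X$. This hypothesis is preserved by equivariant étale pullback, and hence by passage to subgroups. We prove that the germ of $s$ at $x$ is zero by induction on the order of the inertia group $I$, for all $G,E,X,s,x$ simultaneously.

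Choose $X'$ as in Lemma 2.1, small enough that $s|_{X'}$ is represented by a class $\alpha\in\pi_0E(X')$. Say that $\alpha$ is *locally zero* at a point if it vanishes on the $D$-henselization there. By induction, $\alpha$ is locally zero at every point outside $X'^I$.

### The transfer

Suppose we are given a closed subset $B\subset X'^I$ containing $x$ such that:

* $\alpha$ is locally zero at every point outside $B$;
* $B=\{x\}$ or $\dim B<\dim V^I$.

Proposition 4.1 gives a finite equivariant map $\varphi:X'\to V$, étale at $x$, with $\varphi^{-1}(0)\cap B=\{x\}$.

We use the equivariant six operations [Hoy, Theorem 1.1] over the base $K^D$. Write $E_T$ for the pullback of $E$ to a $D$-scheme $T$, and let $p:X'\to\operatorname{Spec}K$ and $q:V\to\operatorname{Spec}K$ be the structure maps.

The étale map $\varphi_0$ identifies $\Omega_{X'/K}$ with $p^*V^\vee$. Let $E'$ be the desuspension of $E_K$ by the corresponding Thom space. Smooth purity gives $p^!E'\simeq E_{X'}$ and $q^!E'\simeq E_V$. Since $p=q\varphi$, we get $\varphi^!E_V\simeq E_{X'}$. Since $\varphi$ is finite, the counit is a morphism
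$$\operatorname{tr}:\ \varphi_*E_{X'}\simeq\varphi_!\varphi^!E_V\longrightarrow E_V.$$
Put $c=\operatorname{tr}(\alpha)\in\pi_0E(V)$. By homotopy invariance, $c$ is pulled back from $\operatorname{Spec}K$.

The counit commutes with étale base change on $V$. It is additive on disjoint unions, and it is an equivalence for an isomorphism.

Let $v\in V$ be a $D$-stable $K$-point. The base change of $X'$ to the henselization of $V$ at $v$ is the disjoint union of the $D$-henselizations of $X'$ at the orbits in $\varphi^{-1}(v)$. This has two consequences.

**(T1)** *If some $D$-stable $K$-point $v$ lies outside $\varphi(B)$, then $c=0$.* Indeed, $\alpha$ vanishes on all the henselizations over $v$. So $c|_v=0$, and $c$ is constant.

**(T2)** *Identify the henselization of $X'$ at $x$ with $V^h$ by means of $\varphi$. Then*
$$c|_{V^h}=\theta(\alpha|_{V^h})$$
*for an automorphism $\theta$ of $E_{V^h}$.* Indeed, all other points of $\varphi^{-1}(0)$ lie outside $B$ and contribute zero, while the component through $x$ maps isomorphically to $V^h$.

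By (T2), it suffices to find a subset $B$ for which $c=0$.

### The induction step

*Case 1: $x$ is a generic point of $X^I$.* Then $X'^I=\{x\}$, and we take $B=\{x\}$. The hypothesis on $s$ gives $\alpha|_x=0$. Pulling (T2) back to the origin gives $c|_0=0$. Hence $c=0$.

*Case 2: $x$ is not a generic point of $X^I$.* Then $\dim V^I>0$. The generic point $\zeta$ of $X'^I$ has inertia group $I$. By Case 1, applied to an étale $X$-scheme, $\alpha$ is locally zero at $\zeta$.

So $\alpha$ vanishes on an equivariant étale $X'$-scheme that has an equivariant section over $\zeta$. The section extends over a dense $D$-stable open subset $O\subset X'^I$. Thus $\alpha$ is locally zero at every point of $O$.

Take $B=(X'^I\smallsetminus O)\cup\{x\}$. Then $\varphi(B)$ is a proper closed subset of $V^I$. The $D$-invariant vectors form a $K^D$-structure on $V^I$, and $K^D$ is infinite. So some invariant vector lies outside $\varphi(B)$, and (T1) gives $c=0$.

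This proves the theorem for infinite $k$.

### Finite fields

Let $k$ be finite, and let $\alpha\in\pi_0E(U)$ be a germ of $s$. For a prime $\ell$, the $\mathbb Z_\ell$-extension of $k$ is infinite and perfect. By the case already proved, $\alpha$ vanishes after base change to this extension. It therefore vanishes over a finite extension $k'/k$ of $\ell$-power degree.

Restriction to $k'$ followed by the finite étale transfer is multiplication by an element of $\operatorname{End}_{\mathrm{SH}(k)}(\mathbf 1)=GW(k)$ of rank $[k':k]$; for this identification see [Mor2]. The kernel of the rank map is nilpotent for finite $k$. So the elements obtained for $\ell=2$ and $\ell=3$ generate the unit ideal. Hence $\alpha=0$. ∎

Passing to the limit over étale neighbourhoods, we obtain for every $G$-henselization $U$ an injection
$$\pi_iE(U)\hookrightarrow\pi_iE(\eta U).\tag{5.1}$$

### Proof of Corollary A′

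We use the following from [Bac1, §1.2]. The objects $\Sigma^\infty_+X\wedge\mathbb G_m^{\wedge n}$, $n\in\mathbb Z$, generate $\mathrm{SH}^G(k)$ as a localizing subcategory. By definition, they generate $\mathrm{SH}^G(k)_{\ge0}$ under colimits and extensions. If $Y$ has locally constant inertia, the fixed-point functor $\mathrm{SH}^G(k)\to\mathrm{SH}(Y/G)$ is $t$-exact.

Let $E$ be connective. Apply the last statement, and then Morel's connectivity theorem at the generic points of $Y/G$. This shows that $\underline\pi_i(E)_*$ vanishes on $G$-fields for $i<0$. By Theorem A, vanishing on $G$-fields is equivalent to vanishing of the sheaves.

For arbitrary $E$, the sheaves $\underline\pi_i(\tau_{<0}E)_*$ vanish for $i\ge0$ by definition. By the previous paragraph, they equal $\underline\pi_i(E)_*$ for $i<0$. If these also vanish, then $\tau_{<0}E=0$ by the generation statement. This proves the first assertion.

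It follows that $\underline\pi_0(-)_*$ is exact on the heart, and that $\underline\pi_i(E)_*$ is its value on the $i$-th homotopy object of $E$. So the kernel and cokernel of $\underline\pi_i(f)_*$ are homotopy sheaves of $G$-spectra. By Theorem A, they vanish if and only if they vanish on $G$-fields. ∎

## 6. $S^1$-spectra: the obstruction

In this section $k$ is still any perfect field in which $|G|$ is invertible. A spectrum is *$m$-connective* if its homotopy groups vanish below degree $m$.

Let $\mathcal T_{\ge0}\subset\mathrm{SH}^G_{S^1}(k)$ be generated under colimits and extensions by the suspension spectra of smooth $G$-schemes. It is the connective part of a $t$-structure. The negative part consists of the $E$ with $\pi_iE(X)=0$ for all $X$ and all $i\ge0$.

**Lemma 6.1.** *An object $E$ lies in $\mathcal T_{\ge0}$ if and only if it is connective on $G$-fields. In that case $E(U)$ is $(-\dim U)$-connective for every $G$-henselization $U$.*

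*Proof.* The first step is the argument of [Bac3, Proposition 3.2]. The motivic localization of a sheaf of spectra $P$ is $|P(-\times\Delta^\bullet)|$. If $P$ is connective, then $P(U\times\Delta^n)$ is $(-\dim U-n)$-connective, by the bound on cohomological dimension. So the realization is $(-\dim U)$-connective.

This bound is preserved by colimits and extensions, so it holds on $\mathcal T_{\ge0}$. The $G$-fields are the case $\dim U=0$.

Conversely, let $E$ be connective on $G$-fields. Then its negative truncation is both connective and concentrated in negative degrees on $G$-fields. It vanishes by Proposition 3.1. ∎

### Equivalence of (b), (c) and (d)

The motivic localization of a connective sheaf lies in $\mathcal T_{\ge0}$, and such localizations generate $\mathcal T_{\ge0}$. By Lemma 6.1, conditions (c) and (d) therefore both say that all objects of $\mathcal T_{\ge0}$ are connective sheaves. Clearly (b) implies (c).

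Assume (c). Then the truncations for $\mathcal T_{\ge0}$ are the truncations of sheaves. Hence homotopy sheaves of objects of $\mathrm{SH}^G_{S^1}(k)$ are *strictly invariant*, meaning that their Eilenberg–Mac Lane sheaves are $\mathbb A^1$-invariant. Applying this to cofibres gives:
$$\text{kernels, cokernels and images of maps of strictly invariant sheaves are strictly invariant.}\tag{6.1}$$

To prove (b), put $M=\underline\pi_0E$ and let $s\in M(X)$ vanish on $\eta X$. We show that $s|_{V^h}=0$ by induction on $|I|$, in the notation of §2. By induction, $s$ vanishes on $V^h\smallsetminus Z$. By (2.2), $s|_{V^h}$ is then pulled back from a section over $Z$, necessarily $s|_Z$. This section vanishes at the generic point of $Z$. So it is zero by (2.1) and (N1).

### (c) implies (a)

Suppose that (c) holds and that $H\le G$ has normalizer $N\ne G$. We construct a nonzero strictly invariant sheaf that vanishes on $G$-fields. This contradicts Proposition 3.1.

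Let $C$ be an elliptic curve with trivial action, and let $A$ be $C$ or $G/N\times C$. A *$G$-component* of a smooth $G$-scheme $Y$ is an orbit of connected components. Put
$$P_A(Y)=\prod_{Y'}\mathbb Z[\operatorname{Hom}_G(Y',A)],$$
where $Y'$ runs over the $G$-components of $Y$.

This presheaf is $\mathbb A^1$-invariant and takes disjoint unions to products. It inverts dense open immersions, because rational maps from smooth varieties to $A$ extend. Consider a Nisnevich square whose base has one $G$-component. Either the open subscheme is empty and the étale map is an isomorphism, or both open immersions in the square are dense. In both cases $P_A$, viewed as a presheaf of discrete spectra, takes the square to a cartesian square. So $P_A$ is strictly invariant.

Let $H'$ range over the conjugates of $H$, and put
$$X_1=\coprod_{H'}X^{H'},\qquad X_2=\coprod_{H'\subsetneq J\le G}X^J.$$
There are equivariant maps $X_2\to X_1\to X$ and $\pi:X_1\to G/N$, where $\pi$ records $H'$. Both constructions preserve Nisnevich squares and products with $\mathbb A^1$. So the sheaves
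$$M_0(X)=P_{G/N\times C}(X),\qquad M_1(X)=P_C(X_1),\qquad M_2(X)=P_C(X_2)$$
are strictly invariant.

Let $g:M_1\to M_2$ be restriction. Define $f:M_0\to M_1$ as follows. First restrict to $X_1$. Then, on each $G$-component of $X_1$, send a generator $[(u,c)]$ to $[c]$ if $u=\pi$, and to $0$ otherwise. This is natural in $X$. By (6.1), the sheaf
$$Q=\operatorname{im}(\ker g\to\operatorname{coker}f)$$
is strictly invariant.

*The sheaf $Q$ vanishes on $G$-fields.* Let $\xi$ be a $G$-field whose inertia groups are conjugate to $I$. There are three cases.

* If no conjugate of $H$ lies in $I$, then $M_1(\xi)=0$.
* If $H$ is conjugate to $I$, then $\xi_1=\xi$. So $f$ is surjective on $\xi$.
* If a conjugate of $H$ is properly contained in $I$, then $\xi_2\to\xi_1$ has an equivariant section, obtained by taking $J$ to be the inertia group of the point. So $g$ is injective on $\xi$.

*The sheaf $Q$ is nonzero.* Let $U$ be the henselization of the regular representation $\rho$ at $0$. Since $U$ has a $G$-fixed point and $G/N$ has none, $M_0(U)=0$. Thus
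$$Q(U)=(\ker g)(U)\subset\mathbb Z[\operatorname{Hom}_N(U^H,C)].$$
For each $J\supsetneq H$, the subspace $\rho^J\subset\rho^H$ is proper. Choose a nonzero linear form on $\rho^H$ vanishing on it. Let $h$ be the product of all $N$-translates of all these forms. It defines a nonconstant $N$-invariant map
$$c:U^H\xrightarrow{\ h\ }(\mathbb A^1)^h_0\cong C^h_0\longrightarrow C$$
whose restriction to each $U^J$ is the constant map $0$. So $[c]-[0]$ is a nonzero element of $Q(U)$. ∎

## 7. $S^1$-spectra: groups whose subgroups are all normal

Now let $\operatorname{char}k=0$ and assume (a). We prove (c), which completes the proof of Theorem B.

### 7.1. Nonequivariant input

The following notation applies to $S^1$-spectra and to genuine spectra, with or without a group action. Let $\tau^n_{\ge m}$ be the coreflection onto the subcategory generated under colimits and extensions by the objects $\Sigma^m\mathbb G_m^{\wedge n}\wedge X_+$. Let $\tau^n_{\le m-1}E$ be the cofibre of $\tau^n_{\geq m}E\to E$. Let $f_n$ be the coreflection onto the localizing subcategory generated by these objects, and put $s_n=\operatorname{cofib}(f_{n+1}\to f_n)$.

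Let $F$ be a field of characteristic zero. Write $\mathrm{SH}_{S^1}(F)(n)$ and $\mathrm{SH}(F)(n)$ for the images of $f_n$. They carry $t$-structures with truncations $\tau^n$. We cite four results.

* **(F1)** The functor $\Omega^n_{\mathbb G_m}$ is $t$-exact on $\mathrm{SH}_{S^1}(F)$. As a functor $\mathrm{SH}_{S^1}(F)(n)\to\mathrm{SH}_{S^1}(F)$, it is $t$-exact and conservative. Consequently, if $E$ is connective, then $f_nE$ and $s_nE$ lie in $\mathrm{SH}_{S^1}(F)(n)_{\ge0}$. See [BY, §6].
* **(F2)** The functor $\omega^\infty$ commutes with $f_n$ [Lev1]. It restricts to a $t$-exact conservative functor $\mathrm{SH}(F)(n)\to\mathrm{SH}_{S^1}(F)(n)$, which is fully faithful on hearts for $n\ge1$ [BY, §6].
* **(F3)** For $n\ge3$, this functor is an equivalence on hearts [Bac2, §4.2].
* **(F4)** The spectrum $s_nE(Y)$ is the realization of a simplicial spectrum whose terms are sums of values of $s_0\Omega^n_{\mathbb P^1}E$ on fields [Lev1]. Termwise Postnikov truncation defines a tower over $s_nE$. For $n\ge1$, each layer of this tower is the Eilenberg–Mac Lane $S^1$-spectrum of an object of $DM^{\mathrm{eff}}_-(F)$ [Lev2, Theorem 1 and its construction].

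**Lemma 7.1.** *Let $L$ lie in the heart of $\mathrm{SH}_{S^1}(F)(n)$. Suppose that $n\ge3$, or that $n\ge1$ and $\Omega^{n+1}_{\mathbb G_m}L=0$. Then the unit $L\to\omega^\infty\tau^n_{\le0}\sigma^\infty L$ is an equivalence.*

*Proof.* This is the unit of the adjunction on hearts, whose right adjoint is fully faithful by (F2). So it suffices to show that $L$ is in the essential image of that right adjoint. For $n\ge3$, this is (F3).

In the other case $L=s_nL$. By (F1), the values of $s_0\Omega^n_{\mathbb P^1}L=\Omega^n_{\mathbb P^1}L$ on fields are concentrated in degree $-n$. So the tower in (F4) has a single layer, and $L$ is the Eilenberg–Mac Lane spectrum of an effective motive.

By Voevodsky's cancellation theorem [Voe], $L\simeq\omega^\infty\widetilde L$ for some $\widetilde L\in\mathrm{SH}(F)$. By (F2), we have $\omega^\infty f_n\widetilde L\simeq L$, and $f_n\widetilde L$ lies in the heart of $\mathrm{SH}(F)(n)$. ∎

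### 7.2. Separating the free part

For a set $S$ of nontrivial subgroups of $G$, let $H_S$ be the subgroup they generate. For $E\in\mathrm{SH}^G_{S^1}(k)$, define $E^\circ(X)$ to be the total fibre of the cube
$$S\longmapsto E(X^{H_S}).$$
Every $H_S$ is normal, so this defines an exact endofunctor of $\mathrm{SH}^G_{S^1}(k)$.

If $G$ acts freely on $X$, then $E^\circ(X)=E(X)$. If a nontrivial subgroup acts trivially on $X$, the cube is constant in one direction, and so $E^\circ(X)=0$. Every $G$-field is of one of these two kinds. Proposition 3.1 and Lemma 6.1 therefore give:

* **(P1)** If $E\to E'$ is an equivalence on free $G$-fields, then $E^\circ\simeq E'^\circ$.
* **(P2)** If $E$ is $m$-connective on free $G$-fields, then $E^\circ(U)$ is $(m-\dim U)$-connective for every $G$-henselization $U$.

Write $U=G\times_DV^h$ as in Lemma 2.1. For $H\le I$, averaging over $H$ is a $D$-equivariant projection $V\to V^H$, because $H$ is normal. It induces an equivariant retraction $e_H$ of $U$ onto $U^H$. These retractions satisfy $e_He_{H'}=e_{HH'}$. For $H\not\le I$ we have $U^H=\emptyset$, and we put $e_H^*=0$.

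The maps $e_H^*$ are commuting idempotents on $\pi_iE(U)$. The image of $\prod_{H\in S}e_H^*$ is identified with $\pi_iE(U^{H_S})$. Compute the total fibre one direction at a time. At each step the maps are split surjective on homotopy groups. It follows that
$$\pi_iE^\circ(U)=\bigcap_{H\neq1}\ker\bigl(\pi_iE(U)\to\pi_iE(U^H)\bigr).\tag{7.1}$$

**Proposition 7.2.** *If $E$ is connective on $G$-fields, then $E^\circ(U)$ is connective for every $G$-henselization $U$.*

*Proof.* Let $\xi$ be a free $G$-field, with quotient $\operatorname{Spec}F$. By descent, equivariant motivic homotopy theory over $\xi$ is ordinary motivic homotopy theory over $F$.

Pullback to $\xi$ commutes with $\sigma^\infty$ and $\omega^\infty$. It also commutes with $\tau^n_{\ge m}$ and $f_n$. Indeed, it preserves the generating subcategories, and by the colimit formula of §2 it preserves their right orthogonals. The pullback of $E$ is connective by (N1).

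The object $E$ has a finite filtration with layers $s_0E$, $s_1E$, $s_2E$ and $f_3E$. By (F1), each is connective on free $G$-fields. It suffices to show that $A^\circ(U)$ is connective for each layer $A$.

*The layer $A=s_0E$.* We have $\Omega_{\mathbb G_m}A=0$. An equivariant vector bundle on a free $G$-scheme is trivial Zariski locally on the quotient. So $A$ vanishes on the Thom spaces of such bundles of positive rank. By smooth stratification and homotopy purity [Hoy, Theorem 3.23], $A$ inverts dense open immersions of free $G$-schemes.

Let $\rho_0$ be the free locus in the regular representation $\rho$, and put $A'(X)=A(X\times\rho_0)$. For free $X$ we have
$$A(X)\simeq A(X\times\rho)\simeq A'(X).$$
So $A^\circ\simeq A'^\circ$ by (P1). For arbitrary $X$, the spectrum $A'(X)$ is the value of $A$ on the generic points of $X\times\rho_0$, and hence is connective. By (7.1), $A'^\circ(U)$ is connective.

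*The other layers.* Let $(A,n)$ be $(s_1E,1)$, $(s_2E,2)$ or $(f_3E,3)$. By (F1) and (P1), we have $(\tau^n_{\ge0}A)^\circ\simeq A^\circ$. By (P2), the spectrum $(\tau^n_{\ge m}A)^\circ(U)$ is connective for $m\ge\dim U$. So it suffices to show that $L^\circ(U)$ is connective for
$$L=\Sigma^{-m}\operatorname{cofib}(\tau^n_{\ge m+1}A\to\tau^n_{\ge m}A),\qquad m\ge0.$$

The pullback of $L$ to a free $G$-field lies in the heart of $\mathrm{SH}_{S^1}(F)(n)$. For $n=1,2$, it is killed by $\Omega^{n+1}_{\mathbb G_m}$, since this $t$-exact functor kills the pullback of $A$.

Put $\widetilde L=\tau^n_{\le0}\sigma^\infty L\in\mathrm{SH}^G(k)$. By Lemma 7.1, the map $L\to\omega^\infty\widetilde L$ is an equivalence on free $G$-fields. So $L^\circ\simeq(\omega^\infty\widetilde L)^\circ$ by (P1).

Let $i<0$. By (7.1), an element of $\pi_iL^\circ(U)$ is a class $\alpha\in\pi_i\widetilde L(U)$ that vanishes on $U^H$ for all $H\ne1$.

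If the generic orbit of $U$ is not free, then $U=U^H$ for some $H\neq1$, and $\alpha=0$. If it is free, then $\alpha$ vanishes on it, because $\widetilde L$ agrees there with $L$ and $L$ is connective on $G$-fields. Thus $\alpha$ vanishes on $\eta U$. Since $\widetilde L$ is a genuine $G$-spectrum, (5.1) gives $\alpha=0$. ∎

### 7.3. (a) implies (c)

We use induction on $|G|$. Let $E$ be connective on $G$-fields, let $U$ be a $G$-henselization, and let $i<0$.

For $H\neq1$, the group $G/H$ again satisfies (a). The restriction of $E$ to $G/H$-schemes is connective on $G/H$-fields, and $U^H$ is empty or a $G/H$-henselization. So $\pi_iE(U^H)=0$ by induction.

Now (7.1) gives $\pi_iE(U)=\pi_iE^\circ(U)$, which vanishes by Proposition 7.2. This completes the proof of Theorem B. ∎

## References

* [Bac1] T. Bachmann, *Motivic spectral Mackey functors*, arXiv:2205.13926.
* [Bac2] T. Bachmann, *The zeroth $\mathbb P^1$-stable homotopy sheaf of a motivic space*, J. Inst. Math. Jussieu 22 (2023); arXiv:2003.12021.
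* [Bac3] T. Bachmann, *A $C_2$-equivariant Gabber presentation lemma*, arXiv:2310.08125.
* [BKRS] T. Bachmann, A. Khan, C. Ravi, V. Sosnilo, *Categorical Milnor squares and K-theory of algebraic stacks*, Selecta Math. 28 (2022).
* [BY] T. Bachmann, M. Yakerson, *Towards conservativity of $\mathbb G_m$-stabilization*, Geom. Topol. 24 (2020); arXiv:1811.01541.
* [Bel] F. Belfiori, *An equivariant version of Gabber's lemma*, arXiv:2609.21771.
* [CTHK] J.-L. Colliot-Thélène, R. Hoobler, B. Kahn, *The Bloch–Ogus–Gabber theorem*, Fields Inst. Commun. 16 (1997).
* [GH] D. Gepner, J. Heller, *The tom Dieck splitting theorem in equivariant motivic homotopy theory*, arXiv:1910.11485.
* [HKØ] J. Heller, A. Krishna, P. A. Østvær, *Motivic homotopy theory of group scheme actions*, J. Topol. 8 (2015); arXiv:1408.2348.
* [HRØ] J. Heller, C. Ravi, P. A. Østvær, *Rigidity for equivariant pseudo pretheories*, J. Algebra 516 (2018).
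* [Her] P. Herrmann, *Equivariant motivic homotopy theory*, arXiv:1312.0241.
* [HK] A. Hogadi, G. Kulkarni, *Gabber's presentation lemma for finite fields*, J. Reine Angew. Math. 759 (2020).
* [Hoy] M. Hoyois, *The six operations in equivariant motivic homotopy theory*, Adv. Math. 305 (2017).
* [Lev1] M. Levine, *The homotopy coniveau tower*, J. Topol. 1 (2008).
* [Lev2] M. Levine, *Slices and transfers*, Doc. Math., Extra Volume Suslin (2010); arXiv:1003.1830.
* [Mor1] F. Morel, *The stable $\mathbb A^1$-connectivity theorems*, K-Theory 35 (2005).
* [Mor2] F. Morel, *$\mathbb A^1$-algebraic topology over a field*, Lecture Notes in Math. 2052, Springer, 2012.
* [Voe] V. Voevodsky, *Cancellation theorem*, Doc. Math., Extra Volume Suslin (2010).
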